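# Convergence of CFR⁺ in Extensive-Form Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Regret matching⁺ (RM⁺)* is used in practice through *CFR⁺*, which runs one copy of it at every information set of a game tree. RM⁺ was recently shown to find approximate Nash equilibria of normal-form potential games in polynomial time. Those arguments do not apply to CFR⁺, because the potential does not register what a player does at information sets that its own strategy avoids.

We show that CFR⁺ converges in every extensive-form potential game with perfect recall. Its last iterate tends, in sequence form, to a single Nash equilibrium, and its regrets stay bounded at every information set. The polynomial bound, however, fails even for constant accuracy. We construct two-player identical-interest games with $O(d^2)$ nodes in which each of the first $2^d$ iterates, and each of their running averages, has Nash gap $\Omega(1)$. Finally, a change of initialization removes the slowdown: with sufficiently large initial regrets, CFR⁺ finds an $\epsilon$-Nash equilibrium in $O_\epsilon(1/\epsilon^6)$ rounds, with polynomial dependence on the size of the game.

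## 1 Introduction

*Counterfactual regret minimization* (Zinkevich et al., 2007) reduces learning in an imperfect-information game to many small learning problems, one per information set. Its variant CFR⁺ (Tammelin, 2014) solves these problems with RM⁺ and updates the players in turn. It was used to essentially solve heads-up limit hold'em (Bowling et al., 2015), and it remains a standard method for large games. Its guarantee of reaching a Nash equilibrium concerns average strategies in two-player zero-sum games.

Anagnostides et al. (2025) took up the other classical family, *potential games*, which includes all games of identical interest. They proved that RM⁺ finds an $\epsilon$-Nash equilibrium of a normal-form potential game in $O_\epsilon(1/\epsilon^4)$ rounds, whereas regret matching without truncation can take exponentially many. Dewasurendra and Jayawardhana (2026) then showed that alternating RM⁺ has constant regret in such games, which improves the bound to $O_\epsilon(1/\epsilon^2)$.

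These results leave open what happens in a game tree, where the algorithm is actually used. Behavioral strategies do form a product of simplices, but CFR⁺ does not follow the gradient in those coordinates, and a KKT point there need not be a Nash equilibrium. Suppose that a move is profitable only when it is followed by the right second move. While the second move is wrong, the player avoids the first. While the player avoids the first move, the second has no effect on the potential. A proof of convergence must therefore control learners whose progress the potential does not measure.

### 1.1 Our results

Our first result concerns CFR⁺ in its usual form, with alternating updates and no tuning or exploration.

**Theorem 1.1.** *In every extensive-form potential game with perfect recall, the realization plans of CFR⁺ converge to a Nash equilibrium. The regret vector of every information set is bounded, and the $t$th iterate has Nash gap $O(t^{-\beta})$ for some $\beta>0$.*

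The theorem allows any number of players and needs no genericity assumption. Its special case for normal-form games says that alternating RM⁺ converges to a single equilibrium. The constants depend on the game and the initialization. Our second result shows that they can be exponentially large.

**Theorem 1.2.** *There is an absolute constant $\epsilon_0>0$ with the following property. For every $d$ there is a two-player identical-interest game with perfect recall, $O(d^2)$ nodes, depth five, payoffs in $[0,1]$ and description length $\mathrm{poly}(d)$, on which CFR⁺, started from zero regrets and uniform play, produces no $\epsilon_0$-Nash equilibrium among its first $2^d$ iterates. The same is true of the running averages with weights $t^p$, for every $p\in[0,2]$.*

Alternating best responses find an $\epsilon_0$-Nash equilibrium of these games in a constant number of steps, so the difficulty belongs to the algorithm. The lower bound of Anagnostides et al. (2025) is caused by negative regrets, and truncation removes it. Ours is caused by the growth of *positive* regrets off the path of play. It also uses the scale invariance of RM⁺, which lets information sets with exponentially small stakes move quickly. Large initial regrets prevent this.

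**Theorem 1.3.** *If every regret vector is initialized with a suitable norm, polynomial in $1/\epsilon$ and the size of the game, then CFR⁺ reaches an $\epsilon$-Nash equilibrium of any extensive-form potential game in $\mathrm{poly}(\text{size})/\epsilon^6$ rounds. This holds with or without alternation.*

The positive results start from the observation that every regret vector is bounded in terms of the total distance $V$ traveled by the players' realization plans. In the other direction, a Łojasiewicz inequality bounds $V$ in terms of the *square root* of the largest regret. Together the two bounds force $V$ to be finite.

For the lower bound, we turn copies of RM⁺ into a clock with $O(\log T)$ parts that oscillates with period $\Theta(\sqrt T)$ until round $T$. The oscillation inflates an off-path regret vector to norm $\Omega(\sqrt T)$. That learner is then too slow to exploit the opportunities that the clock presents.

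Appendix A discusses further related work.

## 2 Preliminaries

### 2.1 Extensive-form potential games

We consider a finite game tree with chance moves, $n$ players with perfect recall, and payoffs in $[0,1]$. Player $i$ has information sets $\mathcal I_i$. There are $N$ information sets in total, each with at most $m$ actions. A behavioral profile is a point $x=(x_I)_I$ of $\mathcal X=\prod_I\Delta(\mathcal A_I)$, and $U_i(x)$ is the expected payoff of player $i$. The *Nash gap* of $x$ is $\max_i\max_{x_i'}U_i(x_i',x_{-i})-U_i(x)$. An *$\epsilon$-Nash equilibrium* is a profile with Nash gap at most $\epsilon$.

**Definition 2.1.** The game is a *potential game* if its normal form has an exact potential (Monderer and Shapley, 1996).

Taking expectations gives a polynomial $\Phi$ on $\mathcal X$ such that
$$\Phi(x_i',x_{-i})-\Phi(x)=U_i(x_i',x_{-i})-U_i(x).$$
We write $\Phi_{\mathsf{range}}=\max\{1,\max\Phi-\min\Phi\}$, which is at most $n$.

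**Realization plans.** For $I\in\mathcal I_i$, let $\pi_I(x)$ be the product of the probabilities of player $i$'s own actions leading to $I$. If $J\in\mathcal I_i$ equals or follows $I$, written $J\succeq I$, let $\pi_{J|I}(x)$ be the corresponding product from $I$ to $J$. The *realization plan* $q_i(x)$ has entries $q_i[I,a]=\pi_I(x)x_I[a]$, together with the entry $1$ for the empty sequence. Expected payoffs are multilinear in the realization plans. Averages of strategies are always averages of realization plans.

**Counterfactual utilities.** For $I\in\mathcal I_i$, suppose that player $i$ plays toward $I$ with probability one, takes action $a$, and then follows $x_i$, while the others follow $x_{-i}$. The *counterfactual utility* $u_I(x)[a]\in[0,1]$ is the contribution to player $i$'s expected payoff from the leaves that follow $(I,a)$. We put
$$v_I(x)=\langle x_I,u_I(x)\rangle,\qquad g_I(x)=u_I(x)-v_I(x)\mathbf 1,\qquad \mathsf{CFGap}(x)=\sum_I\max_a g_I(x)[a].$$
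The following facts are standard. We prove them in Appendix B for completeness.

**Lemma 2.2.** *Let $x'$ differ from $x$ only in the strategy of player $i$.*

*(a) For $I\in\mathcal I_i$,*
$$v_I(x')-v_I(x)=\sum_{J\succeq I}\pi_{J|I}(x')\langle x'_J-x_J,u_J(x)\rangle,$$
$$U_i(x')-U_i(x)=\sum_{J\in\mathcal I_i}\pi_J(x')\langle x'_J-x_J,u_J(x)\rangle .$$

*(b) $\|q_i(x')-q_i(x)\|_1\le N\sum_{J\in\mathcal I_i}\pi_J(x')\|x_J'-x_J\|_1$.*

*(c) For $j\ne i$ and $I\in\mathcal I_j$, each of $U_j$, $u_I[a]$ and $v_I$ changes by at most $\|q_i(x')-q_i(x)\|_1$. So does each coefficient of $U_j$ as a linear function of $q_j$.*

By (a), the Nash gap is at most $\mathsf{CFGap}$. A profile with $\mathsf{CFGap}=0$ is a Nash equilibrium in which each player also best responds at the information sets that its own play avoids.

### 2.2 Regret matching⁺ and CFR⁺

Each information set stores a regret vector $r_I^{(t)}\ge0$. In round $t$ it observes a vector $u_I^{(t)}$ and sets
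$$r_I^{(t)}=\Big[r_I^{(t-1)}+u_I^{(t)}-\langle x_I^{(t)},u_I^{(t)}\rangle\mathbf 1\Big]^+,\qquad x_I^{(t+1)}=r_I^{(t)}/\|r_I^{(t)}\|_1.$$
If $r_I^{(t)}=0$, the strategy is left unchanged. The standard initialization is $r_I^{(0)}=0$ with $x_I^{(1)}$ uniform. If $r_I^{(0)}\neq0$, we take $x_I^{(1)}$ proportional to it.

CFR⁺ uses *alternating* updates: for $I\in\mathcal I_i$,
$$u_I^{(t)}=u_I\big(x_{<i}^{(t+1)},x_{\ge i}^{(t)}\big).$$
In the *simultaneous* variant, $u_I^{(t)}=u_I(x^{(t)})$. In both cases the regret of player $i$ against the utilities it observes is at most $\sum_{I\in\mathcal I_i}\|r_I^{(T)}\|_\infty$ (Zinkevich et al., 2007).

## 3 Convergence of CFR⁺

We begin with a single update of RM⁺. Part (a) and the first inequality in (b) are due to Anagnostides et al. (2025). The principle that utility gains pay for the growth of the regret vector is that of Dewasurendra and Jayawardhana (2026).

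**Lemma 3.1.** *Suppose that RM⁺ moves from $(r,x)$ to $(r',x')$ after observing $u$. Let $\delta=r'-r$ and $\gamma=\langle x'-x,u\rangle$. Then $\gamma\ge0$, and:*

*(a) $\|r'\|_2^2\ge\|r\|_2^2+\|\delta\|_2^2$ and $\max_a u[a]-\langle x,u\rangle\le\|\delta\|_\infty$.*

*(b) $\|\delta\|_2^2\le\|r'\|_1\gamma\le\|r'\|_2^2-\|r\|_2^2$ and $\|r'\|_2-\|r\|_2\le2\sqrt m\,\gamma$.*

*(c) $\|r'\|_1\|x'-x\|_1^2\le4m\gamma$.*

Write $\delta_I^{(t)}$ and $\gamma_I^{(t)}$ for these quantities at $I$ in round $t$, and define
$$\Delta_t=\sum_I\pi_I(x^{(t+1)})\gamma_I^{(t)},\qquad w_t=\sum_i\|q_i(x^{(t+1)})-q_i(x^{(t)})\|_1,\qquad V_T=\sum_{t\le T}w_t.$$

**Lemma 3.2.** *The following hold for alternating and for simultaneous updates.*

*(a) The increment $\Phi(x^{(t+1)})-\Phi(x^{(t)})$ equals $\Delta_t$ under alternation. Under simultaneous updates it is at least $\Delta_t-w_t^2/2$.*

*(b) $\displaystyle w_t^2\le4mN^3\sum_{I:\,r_I^{(t)}\neq0}\frac{\pi_I(x^{(t+1)})\gamma_I^{(t)}}{\|r_I^{(t)}\|_1}$.*

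*(c) $\|r_I^{(T)}\|_2\le\|r_I^{(0)}\|_2+2\sqrt m\,(1+V_T)$ for every $I$.*

*(d) $\displaystyle\sum_{t\le T}\mathsf{CFGap}(x^{(t)})^2\le2N\sum_I\|r_I^{(T)}\|_2^2+8N^2\sum_{t\le T}w_t^2$.*

No reach probability appears in (c), so it controls information sets off the path of play. Under alternation, (a) and (b) give $V_T=O(\sqrt T)$. Substituted into (c) and (d), that estimate yields only the trivial bound $O(T)$. The rest of this section improves the estimate of $V_T$.

### 3.1 Last-iterate convergence

Let $\mathsf{slope}(x)$ be the distance from $\nabla\Phi(x)$ to the normal cone of $\mathcal X$ at $x$. We use the following form of the Łojasiewicz inequality. It follows from Theorem 3.1 of Bolte, Daniilidis and Lewis (2007), applied to $-\Phi$ plus the indicator function of $\mathcal X$, by compactness of the level set.

**Proposition 3.3.** *For a polynomial $\Phi$ on a polytope $\mathcal X$ and any $\Phi^\star\in\mathbb R$, there are $c>0$ and $\theta\in(1/2,1)$ such that $\mathsf{slope}(x)\ge c\,|\Phi(x)-\Phi^\star|^\theta$ for all $x\in\mathcal X$ with $|\Phi(x)-\Phi^\star|\le c$.*

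An off-path update can make an unused action attractive without changing the potential. For this reason we bound the slope using both the preceding and the following round.

**Lemma 3.4.** *Let $B_t=\sqrt m\max_I\|r_I^{(t)}\|_2$. Under alternation,*
$$\mathsf{slope}(x^{(t+1)})\le\sqrt{mN}\Big(\sqrt{B_{t+1}(\Delta_t+\Delta_{t+1})}+\Delta_t+2w_t+3w_{t+1}\Big).$$

We can now prove the full version of Theorem 1.1.

**Theorem 3.5.** *In any potential game and from any initialization, alternating CFR⁺ satisfies*
$$\sum_{t\ge1}w_t<\infty,\qquad\sup_{t,I}\|r_I^{(t)}\|_2<\infty,\qquad\sum_{t\ge1}\mathsf{CFGap}(x^{(t)})^2<\infty.$$
*The realization plans converge to a Nash equilibrium. For some $\beta>0$, their distance from the limit and the Nash gap of $x^{(t)}$ are both $O(t^{-\beta})$.*

*Proof.* Here $C$ denotes constants independent of $t$. The potential increases to a limit $\Phi^\star$. Put
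$$e_t=\Phi^\star-\Phi(x^{(t)}),\qquad a_t=\sqrt{e_t-e_{t+2}}=\sqrt{\Delta_t+\Delta_{t+1}},\qquad W_t=1+\sum_{s\le t}a_s.$$
Each $\|r_I^{(t)}\|_2$ is nondecreasing, so the nonzero regret norms have a positive lower bound. Lemma 3.2(b) therefore gives $w_t\le C\sqrt{\Delta_t}$. Hence $V_{t+1}\le CW_t$, and $B_{t+1}\le CW_t$ by Lemma 3.2(c).

For large $t$, Proposition 3.3 and Lemma 3.4 now give $e_{t+1}^\theta\le C\sqrt{W_t}\,a_t$. Since $e_t\le e_{t+1}+a_t^2$ and $2\theta>1$, it follows that
$$e_t^\theta\le C\sqrt{W_t}\,a_t.\tag{1}$$
If some $e_t$ is zero, the realization plans stop moving. Otherwise concavity and (1) imply
$$e_t^{1-\theta}-e_{t+2}^{1-\theta}\ge\frac{(1-\theta)a_t^2}{e_t^\theta}\ge\frac{a_t}{C\sqrt{W_t}}\ge\frac{\sqrt{W_t}-\sqrt{W_{t-1}}}{C}.\tag{2}$$
The left side is summable, so $W_t$ is bounded. In both cases $\sum_tw_t<\infty$. The other two bounds follow from Lemma 3.2(c) and (d). The realization plans converge because their path has finite length. Their limit is a Nash equilibrium because the Nash gap is continuous in them.

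For the rate, (1) now reads $e_t^{2\theta}\le C(e_t-e_{t+2})$. Thus $e_{t+2}^{1-2\theta}-e_t^{1-2\theta}\ge1/C$ as long as $e_{t+2}>0$, and so $e_t=O(t^{-1/(2\theta-1)})$. Summing (2) gives $\sum_{s\ge t}w_s=O(e_t^{1-\theta})$, which bounds the distance from the limit.

By square summability, some $s\in[t/2,t]$ has Nash gap $O(t^{-1/2})$. A player's own update does not increase its gain from deviating. By Lemma 2.2(c), the other players' updates after round $s$ increase it by at most $2\sum_{s'\ge s}w_{s'}$. So $\beta=\min\{\frac12,\frac{1-\theta}{2\theta-1}\}$ works. ∎

### 3.2 Polynomial rates and simultaneous updates

Large initial regrets reduce $V_T$ directly, by Lemma 3.2(b). This gives Theorem 1.3 in the following form.

**Theorem 3.6.** *Suppose that $\|r_I^{(0)}\|_2=R\ge4mN^3$ for every $I$. With or without alternation,*
$$\frac1T\sum_{t\le T}\mathsf{CFGap}(x^{(t)})^2=O\Big(\frac{N^2R^2}{T}+\frac{m^2N^5\Phi_{\mathsf{range}}}{R}\Big).$$
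*In particular, with $R=\Theta(m^2N^5\Phi_{\mathsf{range}}/\epsilon^2)$, CFR⁺ reaches an $\epsilon$-Nash equilibrium within $O(m^4N^{12}\Phi_{\mathsf{range}}^2/\epsilon^6)$ rounds.*

This initialization preserves the no-regret property against arbitrary opponents, since $\|r_I^{(T)}\|_2^2\le R^2+mT$. For simultaneous updates from an arbitrary initialization, we obtain convergence in density.

**Proposition 3.7.** *In any potential game and from any initialization, simultaneous CFR⁺ has regret $o(\sqrt T)$, and $\frac1T\sum_{t\le T}\mathsf{CFGap}(x^{(t)})^2\to0$.*

## 4 An exponential lower bound for CFR⁺

We first analyze networks of RM⁺ learners in which influence flows in one direction. We then embed such a network in an identical-interest game. In this section all constants are absolute, and "large" means larger than an absolute constant.

### 4.1 Building a clock

A *unit* is a copy of RM⁺ with two actions, $+$ and $-$. Its *signal* is $s=u[+]-u[-]$ and its *output* is $y=x[+]-x[-]$. We describe a nonzero state $r=(r[+],r[-])$ by its *position* $D=r[+]-r[-]$ and its *radius* $\rho=\|r\|_2$. Then
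$$y=h(D/\rho),\qquad h(\xi)=\xi/\sqrt{2-\xi^2}.$$
We have $1/\sqrt2\le h'\le2$ on $[-1,1]$, and $h(17/25)=17/31$. A unit is *saturated* if $y=\pm1$.

**Lemma 4.1.** *In one update of a unit with nonzero state:*

*(a) $\rho^2\le\rho'^2\le\rho^2+s^2$. The new position $D'$ is the projection of $D+s$ onto $[-\rho',\rho']$, and it lies between $D$ and $D+s$.*

*(b) If $|D'|<\rho'$, then $\rho'^2\ge\rho^2+s^2/2$.*

*(c) If the unit is saturated and $ys\ge0$, its state does not change.*

Thus a unit adds up its signals within a slowly widening range. In particular, consecutive signals of one sign saturate it once their total magnitude reaches twice its radius.

**Networks.** A *network* is an acyclic graph of units, each owned by one of two players. Every unit has a *nominal signal*, an affine function of the outputs of its parents, who belong to the other player. A subscript $t$ denotes the value after round $t$. A network runs as follows.

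- A unit $v$ of Player 1 is in a prescribed state $(0,R_v)$ after round 1. In round $t\ge2$ it reads its parents' outputs after round $t-1$.
- A unit of Player 2 starts with zero regret and uniform play. In round $t\ge1$ it reads its parents' outputs after round $t$.
- Each signal may differ from its nominal value by an arbitrary error of size at most $\nu=2M^{-3}$. Here $M$ is a large upper bound on the number of units and on all horizons, periods and initial radii below.

**Waves, timers and comparators.** Fix a horizon $T$. A *$(P,\phi,E)$-wave*, with $\phi\ge0$, is a sequence $\sigma_t\in[-1,1]$, for $t\le T$, that has *edges* $e_k=\phi+kP$ in the following sense:
$$\sigma_t=-1\ \text{ if }t<e_0-E,\qquad\sigma_t=(-1)^k\ \text{ if }e_k+E<t<e_{k+1}-E\quad(k\ge0).$$
A *timer* is a unit of Player 1 whose nominal signal is such a wave and whose initial radius is $R=25P/68$. A *comparator at level* $\xi\in\{0,\pm17/25\}$ is a unit of Player 2 whose nominal signal is a timer's output minus $h(\xi)$.

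**Lemma 4.2.** *There are constants $A$ and $C_0$ such that the following hold in rounds $t\le T$, whenever $T$ is large, $C_0\sqrt T\le P\le2T$ and $E\le P/200$.*

*(a) The timer's output is $(-1)^k$ on $[e_k+0.75P,\ e_k+0.99P]$.*

*(b) Let $c_k=e_k+R(1+(-1)^k\xi)$ and $E'=E+A(\sqrt P+T/P)$. The comparator at level $\xi$ outputs $-1$ for $t<c_0-E'$, and $(-1)^k$ for $c_k+E'<t<c_{k+1}-E'$.*

*(c) For the comparator at level $0$, $\sqrt\rho$ grows by at least $1/(A\sqrt P)$ over each interval $[e_k,e_{k+1}]\subseteq[0,T]$.*

The timer spends half of its time between the levels $\pm17/25$. Two comparators can detect this, producing a wave of twice the frequency. When this step is repeated, the timing errors in (b) form two geometric series, whose sum is $O(\sqrt T)$.

**Lemma 4.3.** *(a) For large $\tau$ there is a network of at most three units containing a* switch at $\tau$: *a unit whose output is $-1$ until round $\tau-O(\sqrt\tau)$ and $+1$ in all rounds after $\tau+O(\sqrt\tau)$. It may belong to either player.*

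*(b) There is a constant $C\ge\max\{C_0,20\}$ such that, for large $T$, there are $P\in[C\sqrt T,2C\sqrt T)$ and $\phi\le T/4-2P$ with the following property. For each $j\in\{0,\dots,9\}$, a network of $O(\log T)$ units ends in a timer fed by a $(P,\phi+jP/5,P/200)$-wave.*

*In these networks each unit has at most two children, and it enters their signals with coefficient $\pm1$.*

We call the last timer in (b) the *clock $(T,j)$*. The *value* of a switch is $\omega=(1+y)/2\in[0,1]$.

### 4.2 Hiding a profitable deviation

The *trap $(T,j)$* uses the output $z$ of the clock $(T,j)$ and the values $\omega_1,\omega_2,\omega_3$ of switches of Player 1 at $0.6T$, $0.7T$ and $0.9T$. If Player 2 enters the trap, it makes a second move at a unit called the *tracker*. For a constant $\eta\in(0,1)$, the payoff is
$$-\frac\eta2-(1-\omega_2+\omega_3)+\mathbb 1\{\text{the tracker plays }+\}\cdot\big(z-(1-\eta)\omega_1\big).\tag{3}$$
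Under CFR⁺ the tracker receives the signal $z-(1-\eta)\omega_1$ whether or not the trap is entered.

At first the tracker follows the clock, and its radius grows to $\Omega(P)$. After the first switch, $+$ is slightly better during part of each period and much worse during another part. The tracker is now too slow to move to $+$ while that action is better. The other two switches make entering unattractive outside the rounds in which we control the tracker.

**Lemma 4.4.** *There is a constant $\eta$ such that the following hold for large $T$.*

*(a) In every round $t\ge1$, the utility that Player 2 observes for entering the trap $(T,j)$ is at most $0$.*

*(b) After every round $t\in[0.75T,0.85T]$, there is a $j$ for which entering the trap $(T,j)$ and playing $+$ pays $\eta/2$.*

### 4.3 The game

Fix a large constant $T_0$. The network consists of the following disjoint parts.

1. The clocks and switches of the traps $(T,j)$, for $T=1.1^kT_0$ with $0\le k\le8d$, and $0\le j\le9$.
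2. A unit $o$ of Player 1, with nominal signal $1$ and $R_o=T_0^3$. It handles the first $T_0$ rounds.
3. Units $a$ of Player 1, with $R_a=1$, and $b$ of Player 2. They handle the averages. Let $\omega^k$ be the value of a switch of the appropriate player at $\tau_k=2^kT_0/16$. The nominal signals of $a$ and $b$ are
$$-1+2\sum_{k=0}^d(\omega^{4k}-\omega^{4k+1})\qquad\text{and}\qquad-1+2\sum_{k=0}^d(\omega^{4k+2}-\omega^{4k+3}).$$

There are $O(d^2)$ units, and we may take $M=2^{O(d)}$. Besides its units in the network, Player 2 owns the trackers, one further unit $\kappa$, and a *root* information set. At the root it either enters one trap or chooses *Out*, which pays $0$. Let $U_{\rm main}$ be the expected payoff from the root.

Let $s_v$ be the nominal signal of a network unit $v$, let $p_v=(1+y_v)/2$, and let $\mathrm{depth}(v)$ be the length of a longest path ending at $v$. Set $\lambda_v=M^{-3(1+\mathrm{depth}(v))}$, except that $\lambda_o=1$. Up to an affine transformation, the common payoff is
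$$U=U_{\rm main}+\frac12\sum_v\lambda_vy_vs_v-p_ap_b+\frac{1+y_\kappa}{2}\sum_{v\text{ of Player 1}}k_vy_v-\Big(1+\sum_v|k_v|\Big)y_\kappa.\tag{4}$$
The constant $k_v$ is chosen so that the signal of $v$ against uniform play is exactly $-2\lambda_vR_v$.

The rapidly decreasing weights make the influence of a child on its parents negligible. The unit $\kappa$ drops its dominated action after one round, so the terms $k_v$ serve only to set the initial radii.

**Lemma 4.5.** *A positive affine transformation of $U$, with slope $\Omega(1)$, is the common payoff of a game with the size, depth and payoff bounds of Theorem 1.2. Under CFR⁺ with the standard initialization, the network runs as specified in Section 4.1, and the root plays Out with probability one after every round.*

The intervals in Lemma 4.4(b) cover $[T_0,2^d]$. After each of these rounds, Player 2 can therefore increase $U$ by $\eta/2$ by changing its two moves together. Appendix B.3 treats the first $T_0$ rounds and the averages, which completes the proof of Theorem 1.2.

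## 5 Future research

CFR⁺ converges in every extensive-form potential game, and its initialization decides whether it has a polynomial worst-case guarantee.

Several questions remain. For simultaneous updates from zero regret we proved convergence only in density; does the last iterate converge? Theorem 3.5 shows that off-path behavior becomes optimal, but not that its probabilities converge when actions are asymptotically tied. Our lower bound uses exponentially small chance probabilities, and it would be interesting to know the worst case when all numbers in the game are written in unary. Finally, we do not know whether the exponent in Theorem 3.6 can be improved, or how Monte Carlo variants behave.

## A Further related work

The closest results are those of Anagnostides et al. (2025) and Dewasurendra and Jayawardhana (2026), which concern normal-form games and optimization over products of simplices. Anagnostides et al. (2026a,b) prove slow convergence and non-convergence for follow the regularized leader.

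Burch et al. (2019) showed that a CFR⁺ update does not decrease the updating player's value, which is the source of monotonicity in Lemma 3.2. Nguyen et al. (2026) study alternation for other regret matching variants, and Cai et al. (2025) study last iterates in zero-sum games. Beyond two-player zero-sum games, Gibson (2013) shows that CFR eliminates strictly dominated play, and MacQueen and Wright (2023) treat games close to constant-sum polymatrix games. Farina et al. (2023) identified small regret vectors as a source of instability in RM⁺. Keeping them large, as in Theorem 3.6, is in the spirit of their remedies and of the initialization used by Anagnostides et al. (2025).

Deriving finite path length from a Łojasiewicz inequality is a classical method (Absil et al., 2005; Attouch et al., 2013). Its usual hypotheses are not available here, since behavior can change with no change in the potential and the step sizes have no a priori lower bound. The use of rapidly decreasing weights to make symmetric interactions act in one direction comes from local search (Schäffer and Yannakakis, 1991). Counters with exponential transients are also known for continuous Hopfield networks (Šíma and Orponen, 2003). Our construction additionally needs timing accurate to $O(\sqrt T)$ over $T$ rounds, from learners that slow down as they are used.

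## B Omitted proofs

### B.1 Proofs from Section 2

*Proof of Lemma 2.2.* (a) The entry $u_I[a]$ is a term independent of $x_i$, plus the sum of $v_J$ over the set $\mathcal C(I,a)$ of player $i$'s information sets that immediately follow $(I,a)$. Hence
$$v_I(x')-v_I(x)=\langle x_I'-x_I,u_I(x)\rangle+\sum_ax_I'[a]\sum_{J\in\mathcal C(I,a)}\big(v_J(x')-v_J(x)\big).$$
Unrolling this recursion gives the first identity. Summing it over the player's first information sets gives the second.

(b) Each entry of $q_i$ is a product of probabilities along a sequence of actions. Replace the factors one at a time, starting with the earliest. The term for the factor $(J,a)$ is $\pi_J(x')(x'_J[a]-x_J[a])$ times the old probabilities of the later actions. Over all sequences through $(J,a)$, these last products sum to at most one plus the number of later information sets, which is at most $N$.

(c) Each quantity is linear in $q_i$. The coefficient of a sequence $\sigma$ is the expected payoff collected on some set of leaves, under a profile in which player $i$ plays $\sigma$ with probability one. It therefore lies in $[0,1]$. ∎

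### B.2 Proofs from Section 3

*Proof of Lemma 3.1.* Let $g=u-\langle x,u\rangle\mathbf 1$. Then $\delta=\max(g,-r)\ge g$, so $\langle r,\delta\rangle\ge\langle r,g\rangle=0$. This proves (a).

If $r'=0$, then $r=0$ and nothing changes. Otherwise $\delta$ and $g$ agree on the support of $r'$, so
$$2\|r'\|_1\gamma=2\langle r',g\rangle=2\langle r',\delta\rangle=\|r'\|_2^2-\|r\|_2^2+\|\delta\|_2^2.$$
Together with (a), this gives $\gamma\ge0$ and the first two inequalities in (b). It also gives
$$\|r'\|_2-\|r\|_2\le\frac{\|r'\|_2^2-\|r\|_2^2}{\|r'\|_2}\le2\sqrt m\,\gamma.$$
Finally, $x'-x=(\delta-\langle\delta,\mathbf 1\rangle x)/\|r'\|_1$. Hence $\|x'-x\|_1^2\le4m\|\delta\|_2^2/\|r'\|_1^2$, and (c) follows from (b). ∎

*Proof of Lemma 3.2.* (a) Change the players' strategies one at a time and apply Lemma 2.2(a). This gives the equality under alternation. Under simultaneous updates, let $w_{t,i}$ be player $i$'s term in $w_t$. By Lemma 2.2(c), the moves of the earlier players alter player $i$'s gain by at most $w_{t,i}\sum_{j<i}w_{t,j}$. These errors sum to at most $w_t^2/2$.

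(b) Lemma 2.2(b), Cauchy–Schwarz and $\pi_I\le1$ give
$$w_t^2\le N^3\sum_I\pi_I(x^{(t+1)})\|x_I^{(t+1)}-x_I^{(t)}\|_1^2.$$
Now apply Lemma 3.1(c).

(c) All gains $\gamma_J^{(t)}$ are nonnegative. By Lemma 2.2(a), the update of the owner of $I$ thus raises $v_I$ by at least $\gamma_I^{(t)}$. The other players change $v_I$ by at most $w_t$ in total. Since $v_I\in[0,1]$, summing over rounds gives $\sum_{t\le T}\gamma_I^{(t)}\le1+V_T$. Now apply Lemma 3.1(b).

(d) The profile at which $u_I^{(t)}$ is evaluated differs from $x^{(t)}$ only in the strategies of other players. Hence
$$\max_ag_I(x^{(t)})[a]\le\|\delta_I^{(t)}\|_\infty+2w_t.\tag{5}$$
Sum over $I$, square, and use $\sum_{t\le T}\|\delta_I^{(t)}\|_2^2\le\|r_I^{(T)}\|_2^2$, which follows from Lemma 3.1(a). ∎

*Proof of Lemma 3.4.* Fix $I$, and write $\pi=\pi_I(x^{(t+1)})$ and $g=g_I(x^{(t+1)})$. By Lemma 2.2(a), the block of $\nabla\Phi(x^{(t+1)})$ at $I$ is $\pi g$ plus a multiple of $\mathbf 1$. The normal cone of the simplex contains all multiples of $\mathbf 1$, and all nonpositive vectors that vanish on the support of $x_I^{(t+1)}$. It therefore suffices to bound $\pi g[a]$ from above for every $a$, and from below for $a$ in the support.

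By Lemma 3.1(b), in every round $s$,
$$\pi_I(x^{(s+1)})\|\delta_I^{(s)}\|_\infty\le\sqrt{B_s\Delta_s}.\tag{6}$$

*Upper bound.* We have $\pi\le\pi_I(x^{(t+2)})+w_{t+1}$ and $\|\delta_I^{(t+1)}\|_\infty\le1$. So (5) and (6) give
$$\pi g[a]\le\sqrt{B_{t+1}\Delta_{t+1}}+3w_{t+1}.$$

*Lower bound.* Let $a$ be in the support of $x_I^{(t+1)}$. Its instantaneous regret in round $t$ equals $\delta_I^{(t)}[a]$. This also holds when $r_I^{(t)}=0$, since the instantaneous regrets are then nonpositive with mean zero under $x_I^{(t)}=x_I^{(t+1)}$.

The owner's update does not decrease $u_I[a]$. By Lemma 2.2(a), it increases $v_I$ by an amount whose product with $\pi$ is at most $\Delta_t$. The later players change $u_I[a]-v_I$ by at most $2w_t$. Hence (6) gives
$$\pi g[a]\ge-\sqrt{B_t\Delta_t}-\Delta_t-2w_t.$$
There are at most $mN$ coordinates and $B_t\le B_{t+1}$, so the lemma follows. ∎

*Proof of Theorem 3.6.* All regret vectors have $\ell_1$ norm at least $R$. Lemma 3.2(b) thus gives $w_t^2\le4mN^3\Delta_t/R\le\Delta_t$. By Lemma 3.2(a), $\sum_t\Delta_t\le2\Phi_{\mathsf{range}}$. Therefore
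$$\sum_tw_t^2\le\frac{8mN^3\Phi_{\mathsf{range}}}{R},\qquad V_T^2\le\frac{8mN^3\Phi_{\mathsf{range}}T}{R}.$$
Lemma 3.2(c) gives $\|r_I^{(T)}\|_2^2=O(R^2+m^2N^3\Phi_{\mathsf{range}}T/R)$, and Lemma 3.2(d) gives the stated bound. For the last claim, take $T=\Theta(N^2R^2/\epsilon^2)$. ∎

*Proof of Proposition 3.7.* Let $K=4mN^3$, and let $\rho_{\min}>0$ be a lower bound on the nonzero regret norms. In Lemma 3.2(b), the terms with $\|r_I^{(t)}\|_2\ge K$ contribute at most $\Delta_t$. For a fixed $I$, Lemma 3.1(b) bounds the sum of $\gamma_I^{(t)}/\|r_I^{(t)}\|_1$ over the remaining rounds by $K^2/\rho_{\min}^2$. Hence
$$\sum_{t\le T}w_t^2\le\sum_{t\le T}\Delta_t+NK^3/\rho_{\min}^2.$$
Together with Lemma 3.2(a), this shows that $\sum_t\Delta_t$ and $\sum_tw_t^2$ are finite. Applying Cauchy–Schwarz to the tail of the latter series gives $V_T=o(\sqrt T)$. Parts (c) and (d) of Lemma 3.2 complete the proof. ∎

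### B.3 Proofs from Section 4

*Proof of Lemma 4.1.* The instantaneous regret is $g=s\cdot(x[-],-x[+])$. It is orthogonal to $r$, and it satisfies $g[+]-g[-]=s$ and $s^2/2\le\|g\|_2^2\le s^2$. Without truncation, $D'=D+s$ and $\rho'^2=\rho^2+\|g\|_2^2$.

Suppose that truncation occurs, and by symmetry let $s>0$. Then $r'=(\rho',0)$ with $D\le\rho'=r[+]+g[+]\le D+s$. Also $\rho\le\rho'\le\|r+g\|_2$, by Lemma 3.1(a). This proves (a) and (b).

In (c), $g$ vanishes on the action played and is nonpositive on the other. ∎

*Proof of Lemma 4.2.* The constants hidden in this proof do not depend on $C_0$, which is chosen last. Since $T/P\le P/C_0^2$, we may assume that each error term $O(T/P)$ is below $P/1000$. Since $T/P\ge1/2$, these terms absorb additive constants.

*The timer.* Lemma 4.1(a) gives $R\le\rho_t\le R+T/R$. Write $\varsigma=(-1)^k$. We claim that the timer is saturated at $-\varsigma$ on entering the interval $[e_k-E,e_{k+1}-E]$, and that on this interval
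$$\big|\varsigma D_t-\Pi_{[-R,R]}(t-e_k-R)\big|\le E+O(T/P),\tag{7}$$
where $\Pi$ denotes projection.

The timer is initially saturated at $-1$ and stays there until round $e_0-E$. Assume that it enters the $k$th interval saturated at $-\varsigma$. Then $\varsigma D_t$ starts at or below $-R$, rises by at most $1+\nu$ per round, and always has absolute value at most $R+T/R$. After round $e_k+E+1$, it rises by at least $1-\nu$ per round until the timer saturates at $\varsigma$, where it then stays. This proves (7).

Saturation occurs by round $e_k+2R+E+O(T/P)<e_k+0.75P$, because $2R<0.736P$. This completes the induction and proves (a).

On $[e_k+0.01P,e_k+0.72P]$ the nominal signal is $\varsigma$, and $\varsigma D_t<R$ by (7). So there is no truncation, and $\varsigma D$ rises by $1\pm\nu$ per round. The radius changes by at most $1/R$ per round and lies in $[R,1.01R]$. Hence $\varsigma D/\rho$ rises by $(1\pm0.02)/R$ per round. The bounds on $h'$ now give, on this interval,
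$$1/P\le\varsigma(y_t-y_{t-1})\le6/P.\tag{8}$$

*The comparator.* In round 1 it saturates at $-1$, with radius between $1/5$ and $1$. We have $0.117P<c_k-e_k<0.618P$. By (7), within the $k$th interval its signal has sign $-\varsigma$ before $c_k-E-O(T/P)$ and sign $\varsigma$ after $c_k+E+O(T/P)$. By (8), the signal is strictly monotone in between, even with the errors of size $\nu$.

Let $t_k$ be the first round of the interval in which $\varsigma s_t>0$. Then $|t_k-c_k|\le E+O(T/P)$, and
$$\frac{i}{2P}\le\varsigma s_{t_k+i}\le\frac{7(i+1)}{P}\qquad(0\le i\le P/20).\tag{9}$$

Let $\ell=\lceil A'(\sqrt P+T/P)\rceil$ for a large constant $A'$. For large $C_0$ and $T$, we have $\ell\le P/20$. We show by induction on $k$ that the comparator saturates at $\varsigma$ by round $t_k+\ell$, if that round is at most $T$. It then stays saturated until round $t_{k+1}$, by Lemma 4.1(c).

Assume the claim for all smaller $k$. Up to round $t_k+\ell$, the state has changed only in round 1 and in $O(T/P)$ windows of $\ell+1$ rounds. In these windows $|s|=O(\ell/P)$, so
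$$\rho^2\le1+O(T\ell^3/P^3).$$
By (9), the signals in the current window have total magnitude at least $\ell^2/(4P)$. Moreover,
$$\ell^4/P^2\ge A'\max\{1,\ T\ell^3/P^3\}.$$
For large $A'$ the total magnitude therefore exceeds $2\rho$, and the comparator saturates. This proves (b).

*Growth of the radius.* Just before round $t_k$, the comparator is saturated at $-\varsigma$ with some radius $\rho\in[1/5,2\sqrt T]$. Let $i_0=\lfloor\sqrt{\rho P}/4\rfloor$, so that $2\le i_0\le P/20$. By (9), the next $i_0$ signals have total magnitude at most $7i_0^2/P<\rho$. None of them saturates the unit.

By Lemma 4.1(b) and (9), these signals increase $\rho^2$ by $\Omega(i_0^3/P^2)=\Omega(\rho^{3/2}/\sqrt P)$. The radius is thus multiplied by $1+\Omega(1/\sqrt{\rho P})$, and $\sqrt\rho$ grows by $\Omega(1/\sqrt P)$. This proves (c). ∎

*Proof of Lemma 4.3.* (a) Take $T=2\tau$ and $P=68\tau/25$. The constant signal $1$ is a $(P,0,1)$-wave on this horizon, and its timer has $R=\tau$. By Lemma 4.2(b), the comparator at level $0$ changes from $-1$ to $+1$ within $O(\sqrt\tau)$ of round $\tau$. The timer's output never decreases, because its signal is positive and $\gamma\ge0$ in Lemma 3.1. So the comparator stays at $+1$ forever. It is a switch of Player 2.

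For a switch of Player 1, feed this output into a unit with initial radius $1$. Its radius is $O(\sqrt\tau)$ until round $2\tau$, so it follows within $O(\sqrt\tau)$ rounds.

(b) Attach comparators at levels $-17/25$ and $17/25$, with outputs $y^{\rm lo}$ and $y^{\rm hi}$, to a timer fed by a $(P,\phi,E)$-wave. After each edge $e_k$, their two crossing times are $e_k+2P/17$ and $e_k+2P/17+P/2$. The quantity $y^{\rm lo}-y^{\rm hi}-1$ equals $+1$ between these times and $-1$ elsewhere, except within distance $E'$ of a crossing. If $E'<P/4$, only one comparator is in transition at a time, and the quantity stays in $[-1,1]$. It is therefore a $(P/2,\ \phi+2P/17,\ E')$-wave.

Let $P_l=T/2^l$, and choose $J$ so that $P=P_J\in[C\sqrt T,2C\sqrt T)$. A switch of Player 2 at $P+jP/5$ is a $(P_0,\ P+jP/5,\ O(\sqrt T))$-wave. Apply the preceding step $J$ times. At every stage the error is at most
$$O(\sqrt T)+A\sum_{l<J}\big(\sqrt{P_l}+T/P_l\big)=O(\sqrt T),$$
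with a constant independent of $C\ge1$. For large $C$ this is at most $P/200$, which justifies every application of Lemma 4.2.

The final wave has its first edge at $\phi+jP/5$, where
$$\phi=P+\frac2{17}\sum_{l<J}P_l\le P+\frac{4T}{17}\le\frac T4-2P$$
for large $T$. ∎

*Proof of Lemma 4.4.* Until round $T/2$ we have $\omega_1=0$, so the tracker is a comparator at level $0$ for the clock. The interval $[T/4,T/2]$ contains $\Omega(T/P)$ complete intervals between edges. By Lemma 4.2(c), the tracker's radius from round $T/2$ onward is $\Omega(T^2/P^3)$. Since $P<2C\sqrt T$, this is at least $c_1P$ for a constant $c_1\in(0,1)$. Set $\eta=c_1/3$.

The tracker's signals have magnitude at most $2$, so its radius is at most $2\sqrt T\le P/10$ until round $T$. From round $0.61T$ onward, $\omega_1=1$ and the signal is at most $\eta$. By Lemma 4.2(a), every period of length $2P$ contains at least $P/5$ consecutive rounds with $z=-1$. The signal in those rounds is at most $-1$, so they saturate the tracker at $-1$.

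Every round $t\in[0.65T,T]$ comes at most $3P$ rounds after the end of such a stretch. Hence
$$D_t\le-c_1P+3P\eta=0.$$
In these rounds the tracker plays $+$ with probability at most $1/2$.

For (a), first let $t\in[0.66T,T]$. The last term of (3) has expectation at most $\eta/2$, and $1-\omega_2+\omega_3\ge0$. So entering has utility at most $0$. In all other rounds, $\omega_2=0$ or $\omega_3=1$. Then $1-\omega_2+\omega_3\ge1$, while the last term of (3) is at most $1$.

For (b), we have $\omega_1=\omega_2=1$ and $\omega_3=0$ on $[0.75T,0.85T]$. Each clock outputs $1$ on an interval of length $0.24P$ in every period of length $2P$. The ten clocks are shifted by $0.2P$ from one another, so some clock has $z=1$. For that trap, (3) equals $\eta/2$ when the tracker plays $+$. ∎

*Proof of Lemma 4.5.* *The tree.* The signal of a unit $v$ under the payoff $U$ is $2\,\partial U/\partial y_v$. We first bound the constants $k_v$. Against uniform play, $U_{\rm main}$ is an average of affine functions of Player 1's outputs, each with $O(1)$ total coefficient mass. It therefore contributes $O(1)$ in total to the absolute values of the signals. The same is true of the second and third terms of (4). Also $\sum_v\lambda_vR_v=O(1)$. Hence $\sum_v|k_v|=O(1)$.

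It follows that $U-U_{\rm main}$ is a sum of $O(d^2)$ monomials whose coefficients have total absolute value $S=O(1)$. Each monomial contains at most one unit of each player.

With probability $1/2$, chance selects a monomial, in proportion to the absolute value of its coefficient. The owners of its units choose signs, each knowing only which of its own units was selected. The payoff is $S$ times the sign of the coefficient times the product of the chosen signs.

With the remaining probability, Player 2 moves at the root. If it enters a trap, it moves again at the tracker. Chance then selects uniformly one of the four units of Player 1 that appear in (3), and Player 1 moves there, again knowing only the unit. Since (3) is affine in these four outputs, payoffs of size $O(1)$ realize it in expectation.

This game has expected payoff $U/2$, depth five and $O(d^2)$ nodes. It has perfect recall, since the only repeated move is Player 2's at a tracker, where it remembers which trap it entered. Taking all constants rational, its numbers have $\mathrm{poly}(d)$ bits. An affine map of slope $\Omega(1)$ takes the payoffs into $[0,1]$ and does not change the strategies produced by CFR⁺.

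*The first round.* Each unit $v$ of Player 1 observes the signal $-2\lambda_vR_v$ and moves to the state $(0,\lambda_vR_v)$. The signal of $\kappa$ is always negative, so $y_\kappa=-1$ after every round. The terms $k_v$ thus have no further effect on Player 1. At the root, every trap has the same negative utility, so only Out receives positive regret.

*Later rounds.* We argue by induction on the round. RM⁺ is scale invariant, so we may divide the state and signals of each network unit $v$ by $\lambda_v$. While the root plays Out, $U_{\rm main}$ contributes nothing to Player 1's signals. The second term of (4) gives $v$ its nominal signal, plus a contribution from its at most two children. After division by $\lambda_v$, that contribution is at most $2M^{-3}=\nu$.

It remains to consider the term $-p_ap_b$. Without it, $a$ and $b$ have radius $O(\sqrt t)$ in round $t$, so they follow their nominal signals within $O(\sqrt t)$ rounds. Thus $p_a>0$ only on the intervals $[0.9\tau_{4k},1.1\tau_{4k+1}]$, and $p_b>0$ only on the intervals $[0.9\tau_{4k+2},1.1\tau_{4k+3}]$. These intervals are well separated. The term $-p_ap_b$ therefore only lowers the signal of a unit that is already saturated at $-1$ and receiving a negative signal. By Lemma 4.1(c), it has no effect.

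The network thus runs as specified. By Lemma 4.4(a), no trap ever receives positive regret, and the root continues to play Out. ∎

*Proof of Theorem 1.2.* It suffices to exhibit, for each profile in question, a deviation that increases $U$ by $\Omega(1)$.

*Iterates.* Consider the profile after round $t$. If $1\le t\le T_0$, the unit $o$ has signal $1$ and position $-T_0^3+t-1<0$. Switching it to $+$ gains at least $1/2$.

If $T_0\le t\le2^d$, then $t\in[0.75T,0.85T]$ for one of the chosen horizons, because $0.85/0.75>1.1$ and $1.1^8>2$. By Lemmas 4.4(b) and 4.5, Player 2 can gain $\eta/2$.

The initial profile equals the first average, which is covered next.

*Averages.* Consider the average of $x^{(1)},\dots,x^{(t)}$, with $x^{(s)}$ weighted by $s^p$. Player 1 observes $x_2^{(s)}$ in round $s$. By linearity, the signal of any of its units against the average profile is the weighted average of the signals that the unit observed.

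If $t\le T_0$, the first round has weight at least $T_0^{-3}$. The average signal of $o$ is then at most $1-2R_oT_0^{-3}=-1$. The average strategy plays $+$ there with probability at least $T_0^{-3}/2$, so switching to $-$ gains $\Omega(1)$.

If $T_0\le t\le2^d$, choose $k$ with $\tau_{4k+4}\le t<\tau_{4k+8}$. The unit $a$ plays $+$ throughout $[1.1\tau_{4k},1.9\tau_{4k}]$, and $b$ does so throughout $[1.1\tau_{4k+2},1.9\tau_{4k+2}]$. Both intervals lie in $[t/256,t]$ and have length $\Omega(t)$, so each has weight $\Omega(1)$.

The unscaled signal of $a$ is negative in round 1, and at most $-p_b+O(M^{-3})$ afterward. Its average is therefore $-\Omega(1)$. The average strategy plays $+$ at $a$ with probability $\Omega(1)$, so switching $a$ to $-$ gains $\Omega(1)$. ∎
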